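# Mixing time of granular material in a half filled drum with avalanches of random size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanche mixing in a half filled, slowly rotated 2D drum is considered for avalanches of random angle $\delta$. Until now, the mixing time $\tau$ was known analytically only for fixed $\delta$. We prove that $\tau^{-1}\simeq 2v/\pi$ for almost every sequence of small independent avalanches. Here $v$ is the mean product of the two parts into which a wedge is cut by a wedge boundary created half a turn earlier. The error bound holds uniformly over the distributions of $\delta$. For a continuous distribution of fixed shape, $\tau\simeq3\pi\langle\delta\rangle/\langle\delta^3\rangle$, so the plateau seen in earlier simulations is not universal. For a narrow distribution of width $\sigma$, we find the full shape of the rounded singularities of $\tau$. Their height is $\pi/(2\sigma\sqrt{2\langle\delta\rangle})$.

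---

A slowly rotated drum is one of the few granular systems in which mixing can be predicted from geometry alone [1–4]. The material turns with the drum until its surface becomes unstable. Then a wedge of grains slides down and mixes. The angle $\delta$ of the wedge is the difference between the slopes before and after the avalanche. The half filled drum is special: it does not mix at all in the limit $\delta\to0$ [1,3], so its mixing time is set entirely by the avalanche sizes.

For fixed $\delta$ this case was solved by Dorogovtsev [5] and by Dorogovtsev and Mendes [6]. With time measured by the angle of rotation, they found

$$\tau^{-1}\simeq\frac2\pi\,\delta^2a(1-a), \tag{1}$$

where $a$ is the fractional part of $\pi/\delta$. Real avalanches, however, fluctuate in size and may be correlated [1,7]. In Ref. [5] the fluctuations were estimated by averaging Eq. (1) over $a$, which gives $\pi\tau^{-1}/(2\delta^2)=1/6$. In Ref. [6] they were simulated for two uniform distributions. The singularities of $\tau$ disappeared, and the scaled rate approached about $0.175$, a value reported not to depend on the width. We know of no analytical solution of the random problem.

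Here we solve it for small avalanches. The jumps of the concentration turn out to perform a driftless walk in a random environment. Invariance principles are known for walks of this kind [8], but they concern times of the order of the diffusion time. The mixing time is a Lyapunov exponent, as in random subdivision of polygons [9], and rare sequences of avalanches must be controlled for infinite time. We do this with the determinants of Karlin and McGregor and the related variation diminishing property [10].

We use the model of Ref. [6]. The avalanche angles $\delta_1,\delta_2,\dots$ are independent and identically distributed, with $0<\delta_m\le\varepsilon\le1$. Brackets denote averages over them, $\bar\delta=\langle\delta\rangle$, and $K=\varepsilon/\bar\delta$. We call the points $\theta_0=0$, $\theta_m=\delta_1+\dots+\delta_m$ *knots*. Avalanche $m$ carries the wedge $[\theta_{m-1}-\pi,\theta_m-\pi)$ to $I_m=[\theta_{m-1},\theta_m)$ and homogenizes it. If angles are taken modulo $\pi$, the concentration of the black fraction is a function on a circle of length $\pi$, and

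$$f_m(x)=\begin{cases}\delta_m^{-1}\int_{I_m}f_{m-1}(x')\,dx', & x\in I_m,\\ f_{m-1}(x), & x\notin I_m.\end{cases} \tag{2}$$

Write $\operatorname{osc}f=\sup f-\inf f$, and let $D_m$ be the supremum of $\operatorname{osc}f_m$ over all initial states $0\le f_0\le1$. This is a rotation invariant operator norm, so its logarithm is stationary and subadditive. By Kingman's theorem [11], the limit

$$\tau^{-1}=-\lim_{m\to\infty}\frac{\ln D_m}{\theta_m}=\sup_m\frac{-\langle\ln D_m\rangle}{m\bar\delta} \tag{3}$$

exists with probability one. Thus $\tau$ describes a single realization of the avalanches.

The answer will be expressed through

$$g(t)=(t-\theta_{i-1})(\theta_i-t)\quad\text{for }\theta_{i-1}<t\le\theta_i,\qquad v(t)=\langle g(t)\rangle,\qquad v=v(\pi). \tag{4}$$

Note that $0\le g\le\varepsilon^2/4$.

Let us first show that *$\tau$ is infinite only if $\delta$ is a constant of the form $\pi/n$*, with $n$ an integer. Suppose $v=0$, so that $\pi$ is almost surely a knot. Strings of nearly equal angles show that every positive point of the support of $\delta$ has the form $\pi/n$, and hence is an atom. If $\pi/n<\pi/n'$ were two atoms, then $n-1$ angles $\pi/n$ followed by $\pi/n'$ would jump over $\pi$. Hence $\delta\equiv\pi/n$, in which case $D_m=1$.

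Now suppose $v>0$, and start from $f_0=1_{I_1}$. The set $\{f_m>0\}$ is an arc that never shrinks. Its right end advances from a knot $\theta_j$ to the first knot not below $\theta_j+\pi$. Modulo $\pi$, these advances are independent, identically distributed and not always zero. So $\min f_m>0$ after finitely many avalanches. Every initial state is constant on $I_1$ after the first avalanche, which gives $D_m\le1-\min f_m<1$. By Eq. (3), $\tau<\infty$.

From now on $v>0$. We put

$$L=\ln\frac1v,\qquad \eta=\frac{\langle|v(\pi-\delta)-v|\rangle}{v},\qquad \omega=\varepsilon\sqrt L+K\eta . \tag{5}$$

Our main result is the following. *There are absolute constants $C$ and $\omega_0>0$ such that, for every distribution of $\delta$ with $\omega\le\omega_0$,*

$$\left|\tau^{-1}-\gamma\right|\le C\omega\gamma,\qquad \gamma=\frac{2v}{\pi}. \tag{6}$$

*If the black fraction initially fills a sector of angle $\alpha\in(0,\pi)$, then almost surely every limit point of $-\theta_m^{-1}\ln\operatorname{osc}f_m$ obeys the same bound, with $C$ and $\omega_0$ depending on $\alpha$. Moreover, one always has*

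$$\omega\le2K\sqrt{\varepsilon\ln(1/v)} . \tag{7}$$

For bounded $K$, the relative error therefore vanishes with $\varepsilon$ unless $v$ is exponentially small in $1/\varepsilon$. For fixed $\delta$ we have $\eta=0$ and $v=\delta^2a(1-a)$, and Eq. (1) is recovered.

We begin with Eq. (7), using an entropy argument of the type in Ref. [12]. Let $M=\lfloor\pi/\varepsilon\rfloor\ge2/\varepsilon$. The variable $g(\pi)$ depends on $\delta_1,\dots,\delta_M$ only through their sum. Reweight the law of the whole sequence by $g(\pi)/v$. The relative entropy of the new law is at most $\ln[\varepsilon^2/(4v)]$. Each of its first $M$ marginals has density $v(\pi-\delta)/v$ with respect to the law of $\delta$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Pinsker's inequality then gives $\eta^2\le(2/M)\ln[\varepsilon^2/(4v)]\le\varepsilon L$, and Eq. (7) follows.

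To prove Eq. (6), we follow the jumps of the concentration, that is, the signed measure $df$. By Eq. (2), a unit jump at a point $y$ inside $I_m$ is replaced by jumps

$$\frac{\theta_m-y}{\delta_m}\ \text{ at }\theta_{m-1},\qquad\frac{y-\theta_{m-1}}{\delta_m}\ \text{ at }\theta_m . \tag{8}$$

The other jumps stay in place. We regard these weights as transition probabilities of a walker. Its transition operator $P_m$ replaces a function by its linear interpolation on $I_m$. For a string of avalanches with transition operator $P=P_1\cdots P_m$,

$$\int\phi\,df_m=\int P\phi\,df_0 . \tag{9}$$

Fix constants $\lambda>0$ and $k_0$, to be chosen later. The symbols $O(\cdot)$ may depend on them. Put $T=\lambda/\gamma$ and $e_k(x)=e^{2ikx}$. Divide the avalanches into *blocks*, closing a block as soon as its total angle reaches $T$. We claim that there is a constant $C_1\ge1$ such that, for small $\omega$, the operator $P$ of a block satisfies

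$$\max_{1\le k\le k_0}\ \sup_y\left|Pe_k(y)-e^{-k^2\lambda}e_k(y)\right|\le C_1\omega \tag{10}$$

with probability at least $1-v^2$, whatever the earlier blocks were. We call such a block *good*. Equation (10) describes diffusion with coefficient $v/(2\pi)$.

To prove the claim, let the block extend from $0$ to $\theta_m$, and unroll the circle. Start the walker at $X_0=y\in(0,\pi]$. If $\theta_{j-1}<X_r\le\theta_j$, it moves to $Y_r\in\{\theta_{j-1},\theta_j\}$ according to Eq. (8), and we set $X_{r+1}=Y_r+\pi$. For fixed avalanches, the displacement $Y_r-X_r$ has mean zero, variance $g(X_r)$ and modulus at most $\varepsilon$. Successive $X_r$ are at least $\pi-\varepsilon$ apart, so an interval of length $\pi+\varepsilon$ contains at most two of them. The same holds for the $Y_r$.

Let $\mathrm E$ denote the average over the walker alone, and let $\Psi(x)=\exp(2ikx+k^2\gamma x)$. Since $\gamma\pi=2v$, Taylor's formula gives

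$$\mathrm E[\Psi(X_{r+1})\mid X_r]=\Psi(X_r)\left\{1+2k^2[v-g(X_r)]+O\big(\varepsilon[v+g(X_r)]\big)\right\}. \tag{11}$$

Let $w_j$ be the probability, for fixed avalanches, that some $Y_r$ equals $\theta_j$. Define

$$g_j=g(\theta_j+\pi),\qquad l_*=\lfloor T/\pi\rfloor,\qquad S[b]=\sum_{j:\ \theta_j<l_*\pi}w_jb_j(g_j-v).$$

Sum the increments in Eq. (11) until $X_r$ first exceeds $\theta_m$. At that moment $X_r=T+O(1)$, and $X_r$ modulo $\pi$ is the position of the walker after the block. The range of this sum differs from that of $S$ by a bounded number of steps, each contributing $O(\varepsilon^2)$. Also, $\sum w_j\le2l_*\le\lambda/v$. Hence

$$e^{k^2\lambda}Pe_k(y)-e_k(y)=-2k^2S[\Psi(\theta_j+\pi)]+O\big(\varepsilon(1+|S[1]|)\big). \tag{12}$$

Let $\mathcal F_j$ be the history up to avalanche $j$. As $\Psi$ is bounded in the relevant range, it suffices to estimate $S[b]$ for real $\mathcal F_j$-measurable $b_j$ with $|b_j|\le1$.

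Let $\nu_l$ be the first index with $\theta_{\nu_l}\ge l\pi$, and let $\langle\cdot\rangle_l$ be the average conditioned on $\mathcal F_{\nu_l}$. Write $S=\sum_{l<l_*}Z_l$, where $Z_l$ collects the indices in $B_l=\{j:\ l\pi\le\theta_j<(l+1)\pi\}$. Then $\sum_{B_l}w_j\le2$ and $|Z_l|\le\varepsilon^2/2$, and $Z_l$ is $\mathcal F_{\nu_{l+2}}$-measurable.

The walker can be brought to $\theta_j$ by avalanche $j$ or by avalanche $j+1$. Thus $w_j$ is $\mathcal F_{j+1}$-measurable, and it is correlated with $g_j$ through

$$u_j=\langle g_j\mid\mathcal F_{j+1}\rangle=v(\pi-\delta_{j+1}).$$

This correlation is weak:

$$\Big\langle\sum_{j\in B_l}w_j|u_j-v|\Big\rangle_l\le6K\eta v. \tag{13}$$

Indeed, $w_j\le w_j^-+W_j$. Here $w_j^-$ is the contribution of avalanche $j$, and $W_j$ is the probability that some $X_r$ lies in $(\theta_j,\theta_j+\varepsilon]$. Both are $\mathcal F_j$-measurable. Averaging over $\delta_{j+1}$ bounds the left side of Eq. (13) by $\eta v\,(2+\langle\sum_{B_l}W_j\rangle_l)$.

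The possible values $x$ of the $X_r$ are $y$, with weight $1$, and $\theta_i+\pi$, with weight $w_i$. In $\sum_{B_l}W_j$ each weight is counted once for every $j\in B_l$ with $\theta_j\in[x-\varepsilon,x)$. Only $x\in(l\pi,(l+1)\pi+\varepsilon)$ contribute, and their total weight is at most $2$. The value $x$ and its weight are known at the stopping index $\max(i+1,\nu_l)$, or at $\nu_l$ if $x=y$. No counted knot has a smaller index.

By the renewal property and Wald's identity, the conditional mean number of such knots is at most $2\varepsilon/\bar\delta=2K$. So $\langle\sum_{B_l}W_j\rangle_l\le4K$, which proves Eq. (13).

Since $K\eta\le\omega\le1$, it follows that

$$|\langle Z_l\rangle_l|\le6K\eta v,\qquad \langle Z_l^2\rangle_l\le\frac{\varepsilon^2}2\Big\langle\sum_{B_l}w_j(u_j+v)\Big\rangle_l\le5\varepsilon^2v .$$

The conditional means contribute at most $3\lambda K\eta$ to $S$. The centered terms with even $l$ form a martingale, as do those with odd $l$. Each martingale has increments bounded by $\varepsilon^2$ and total conditional variance at most $V=3\lambda\varepsilon^2$. By Freedman's inequality [13], its modulus exceeds $x$ with probability at most $2\exp\{-x^2/[2(V+\varepsilon^2x)]\}$.

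Take $x$ to be a large multiple of $\varepsilon\sqrt L$, and recall that $\varepsilon\sqrt L\le1$. Then $S=O(\omega)$ outside an event of probability $v^4$. We apply this to every $k\le k_0$ and to a grid of $O(1/\varepsilon)$ points $y$ with spacing at most $\varepsilon$. For small $\omega$, the total exceptional probability is below $v^2$. Linear interpolation does not increase Lipschitz constants, so passing to all $y$ costs only $O(\varepsilon)$. Equation (10) is proved.

Next we turn Eq. (10) into an estimate that can be iterated. Fix $0<\beta\le1/4$, to be chosen below in terms of $\alpha$ only, and set $\lambda=\ln(4/\beta)$. Let $H$ be the heat kernel with $He_k=e^{-k^2\lambda}e_k$. Its density is at most $2/\pi$.

The indicator of any arc $J$ lies between two trigonometric polynomials of degree $k_0$, with bounded coefficients, whose means differ by $2/(k_0+1)$ [14]. Choose $k_0$ large and then $\omega_0$ small. Every good block then satisfies

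$$|P(y,J)-H(y,J)|\le\tfrac14\beta e^{-\lambda},\qquad \big|P(y,J)-|J|/\pi\big|\le\beta \tag{14}$$

for all $y$ and $J$. The second bound follows from the first and the Fourier series of $H$.

Call a step function *unimodal* if all its sets $\{f>c\}$ are arcs. The map (2) preserves this property, because replacing the values on an arc by their mean cannot add crossings of any level. A unimodal function has total variation $2\operatorname{osc}f$. Its first harmonic is

$$p_z(x)=\pi^{-1}\operatorname{Re}\left(ize^{-2ix}\right),\qquad z=z(f)=\int e_1\,df,$$

and $\operatorname{osc}p_z\le|z|$. If a good block transforms a unimodal $f$ into $\tilde f$, then

$$|z(\tilde f)-e^{-\lambda}z(f)|\le2C_1\omega\operatorname{osc}f,\qquad \operatorname{osc}\big(\tilde f-e^{-\lambda}p_{z(f)}\big)\le\beta e^{-\lambda}\operatorname{osc}f. \tag{15}$$

The first bound follows from Eqs. (9) and (10). For the second, Eq. (14) gives $\operatorname{osc}(\tilde f-Hf)\le\frac12\beta e^{-\lambda}\operatorname{osc}f$. The harmonics $k\ge2$ of $Hf$ add at most $\sum_{k\ge2}e^{-k^2\lambda}\operatorname{osc}f\le\frac12\beta e^{-\lambda}\operatorname{osc}f$.

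Group the blocks into *runs* of

$$R=\left\lfloor\frac{\beta e^{-\lambda}}{8C_1\omega}\right\rfloor$$

blocks, and call a run good if all its blocks are good. Since $R\le1/v$, a run is bad with conditional probability at most $v$. By the law of large numbers for bounded martingale differences, the upper limiting fraction of bad runs is almost surely at most $v$.

Start a good run from the indicator of an arc, and let $f^{(r)}$ be the state after $r$ blocks. Put $z_r=e^{\lambda r}z(f^{(r)})$ and $o_r=e^{\lambda r}\operatorname{osc}f^{(r)}$, so that $|z_0|\le2$ and $o_0=1$. By Eq. (15),

$$|z_{r+1}-z_r|\le2C_1e^\lambda\omega\,o_r,\qquad o_{r+1}\le|z_r|+\beta o_r .$$

Induction gives $|z_r-z_0|\le\beta$ and $o_r\le4$ for all $r\le R$. Using Eq. (15) once more, we obtain

$$\operatorname{osc}f^{(R)}\le4e^{-\lambda R},\qquad\operatorname{osc}\big(e^{\lambda R}f^{(R)}-p_{z_0}\big)\le5\beta . \tag{16}$$

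Let $N_m$ be the supremum of $\operatorname{osc}f_m$ over initial indicators of arcs. Up to an additive constant, a unimodal function is a mixture of such indicators with total weight $\operatorname{osc}f$. So $N$ is submultiplicative. It is at most $4e^{-\lambda R}$ for a good run and at most $1$ for any run. A run lasts between $RT$ and $R(T+\varepsilon)$, and $1/R=O(\omega)$. Therefore, almost surely,

$$\limsup_{m\to\infty}\theta_m^{-1}\ln N_m\le-(1-v)\frac{\lambda R-\ln4}{R(T+\varepsilon)}=-\gamma\,[1-O(\omega)]. \tag{17}$$

After the first half turn, every state is a combination of the same finitely many indicators, with coefficients in $[0,1]$. Starting the argument at that moment gives Eq. (17) for $D_m$ as well. This is one half of Eq. (6).

The other half needs more care. The maps (2) are projections, so a rare bad run might conceivably erase the slow component altogether. We exclude this by following three walkers.

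Call a triple $(x_1,x_2,x_3)$ *ordered* if it has representatives with $x_1\le x_2\le x_3\le x_1+\pi$. For antisymmetric functions of a triple, write $\Phi\succeq\Phi'$ if $\Phi\ge\Phi'$ on all ordered triples. The operator $P_m^{\otimes3}$ preserves antisymmetry. It also preserves the relation $\Phi\succeq0$:

- If at most one point lies inside $I_m$, its move keeps the triple ordered.
- If exactly two points lie inside, relabel them cyclically as $x_1\le x_2$. Then Eq. (8) gives $P_m^{\otimes3}\Phi=\delta_m^{-1}(x_2-x_1)\,\Phi(\theta_{m-1},\theta_m,x_3)\ge0$.
- If all three lie inside, the result is zero.

Let the black sector be $[y_1,y_2)$, and let $y_3$ be the midpoint of its complement. Let $d$ be the smallest distance between these three points, and put $\kappa=2\pi/d$. Define $\phi(x)=\cos^2\kappa x$ for $|x|\le d/4$ and $\phi(x)=0$ elsewhere. Let $\phi_j(x)=\phi(x-y_j)$, with support $J_j$. We use

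$$\Phi(x_1,x_2,x_3)=\det[\phi_j(x_i)],\qquad P^{\otimes3}\Phi=\det[P\phi_j(x_i)].$$

On ordered triples, $\Phi$ vanishes unless $x_i\in J_i$ after a cyclic relabelling, and then $\Phi=\prod_i\phi_i(x_i)$. Thus $\Phi\succeq0$, and a bound $P^{\otimes3}\Phi\succeq c\,\Phi$ needs to be checked only for $x_i\in J_i$.

Let $\omega_0$ be so small that $\kappa\varepsilon\le1/4$. Then $P_m\phi_j\ge(1-\kappa^2\delta_m^2)\phi_j$. To see this, take $x\in I_m$. If $\phi_j(x)<1/4$, then $\phi_j\le1/2$ on $I_m$, so $\phi_j$ is convex there and interpolation does not decrease it. If $\phi_j(x)\ge1/4$, the bound $|\phi''|\le2\kappa^2$ limits the decrease to $\kappa^2\delta_m^2/4\le\kappa^2\delta_m^2\phi_j(x)$.

For $x_i\in J_i$ the matrix $[P_m\phi_j(x_i)]$ is diagonal. Hence *every* avalanche satisfies

$$P_m^{\otimes3}\Phi\succeq(1-\kappa^2\delta_m^2)^3\,\Phi\succeq e^{-4\kappa^2\varepsilon\delta_m}\,\Phi . \tag{18}$$

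For a good run we have a sharp bound. In the matrix $[P\phi_j(x_i)]$, subtract the third row from the first two, and multiply those two by $e^{\lambda R}$. Apply Eqs. (9) and (16) to the initial states $1_{[x_i,x_3)}$, using $|\int\phi_j\,df|\le\operatorname{osc}f$. The entries of these two rows are then within $5\beta$ of

$$2\mu_1[\cos2(x_i-y_j)-\cos2(x_3-y_j)],\qquad \mu_k=\frac1\pi\int\phi(x)\cos2kx\,dx .$$

Since $\phi_j$ is a mixture of indicators of arcs, Eq. (14) for the last block shows that the entries of the third row are within $\beta$ of $\mu_0$.

Without these errors the determinant equals $4\mu_0\mu_1^2\,\mathcal V(x)\mathcal V(y)$. Here $\mu_0,\mu_1>0$, and $\mathcal V(x)=\det[1,\cos2x_i,\sin2x_i]$ is twice the oriented area of the triangle with vertices $e^{2ix_i}$. For $x_i\in J_i$ this determinant is bounded below by a positive number depending only on $\alpha$. We now fix $\beta$ so small that the errors remove at most half of that number. For a good run, then,

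$$P^{\otimes3}\Phi\succeq c_2\,e^{-2\lambda R}\,\Phi,\qquad 0<c_2(\alpha)\le1. \tag{19}$$

Because $\succeq$ is preserved, these bounds can be multiplied. We use Eq. (19) for good runs and Eq. (18) for bad ones. Suppose that avalanche $m$ completes $Q$ runs, of which $Q'$ are bad. Since $\Phi(y_1,y_2,y_3)=1$,

$$\ln\det[P\phi_j(y_i)]\ge Q(\ln c_2-2\lambda R)-4\kappa^2\varepsilon R(T+\varepsilon)\,Q'.$$

We have $\theta_m\ge QRT$ and $\limsup Q'/Q\le v$. So the lower limit of $\theta_m^{-1}\ln\det$ is at least $-2\gamma[1+O(\omega)]$.

On the other hand, subtracting adjacent rows and using Eq. (9) gives

$$\det[P\phi_j(y_i)]\le6N_m\operatorname{osc}f_m,\qquad f_0=1_{[y_1,y_2)} .$$

Together with Eq. (17), this yields

$$\liminf_{m\to\infty}\theta_m^{-1}\ln\operatorname{osc}f_m\ge-\gamma\,[1+O(\omega)]. \tag{20}$$

Times between the ends of runs are covered because $\operatorname{osc}f_m$ does not increase. Equations (17) and (20) prove the statement about sectors. Taking $\alpha=\pi/2$ and using $D_m\ge\operatorname{osc}f_m$ completes the proof of Eq. (6).

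It remains to evaluate $v$. Consider first a distribution of fixed shape, $\delta=\bar\delta\xi$, where $\xi$ is bounded and $\bar\delta\to0$. Summing over the wedge that contains $t$, we have

$$v(t)=\sum_{j\ge0}\langle\psi(t-\theta_j)\rangle,\qquad\psi(x)=\langle x_+(\delta-x)_+\rangle,\qquad\int\psi\,dx=\frac{\langle\delta^3\rangle}6 .$$

If $\xi$ is not confined to the multiples of one number, the key renewal theorem [15] states that this sum tends to $\bar\delta^{-1}\int\psi\,dx$ as $t/\bar\delta\to\infty$. By Eq. (7), $\omega\to0$, and so

$$\tau=\frac{3\pi\langle\delta\rangle}{\langle\delta^3\rangle}\,[1+o(1)] . \tag{21}$$

If $\xi$ has a density, the renewal convergence is exponentially fast [15]. Then $\eta$ is exponentially small, and the relative error in Eq. (21) is $O\big(\bar\delta\sqrt{\ln(1/\bar\delta)}\big)$.

Thus the plateau of $\pi\tau^{-1}/(2\bar\delta^2)$ is $\langle\xi^3\rangle/6$, which always exceeds $1/6$. For the uniform distributions of Ref. [6], $|\xi-1|\le\Delta$, it equals

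$$\frac{1+\Delta^2}6 .$$

This is $0.169$ for $\Delta=1/8$ and $0.177$ for $\Delta=1/4$. The reported value $0.175$ lies between the two. The plateau appeared universal because both distributions were narrow. At $\Delta=1$ it reaches $1/3$.

If instead $\delta$ takes at least two values on a lattice of maximal span $h$, the lattice renewal theorem [15] replaces $\int\psi\,dx$ by $h\sum_{i\in\mathbb Z}\psi(\pi-ih)$. The sum is elementary, and

$$\tau^{-1}\simeq\frac{\langle\delta^3\rangle}{3\pi\langle\delta\rangle}+\frac{2h^2}\pi\left[q\!\left(\frac\pi h\right)-\frac16\right],\qquad q(x)=\{x\}(1-\{x\}), \tag{22}$$

where $\{x\}$ is the fractional part. Such fluctuations remove the divergences of $\tau$, but its oscillations survive for arbitrarily small avalanches.

Equation (21) also extends to correlated avalanches. In the proof of Eq. (6), independence was needed only for Eq. (13). For a stationary ergodic sequence with $|\langle g_j\mid\mathcal F_{j+1}\rangle-v|\le\eta v$ almost surely, the left side of Eq. (13) is at most $2\eta v$. So Eq. (6) holds with $\omega=\varepsilon\sqrt L+\eta$.

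For example, let $\xi_m$ be a stationary Markov chain on a compact interval of positive numbers, with transition density bounded away from zero. At each step, with a fixed probability, the next $\xi$ can be drawn uniformly and independently of the past. Hence $g(t)$ is regenerative, and its cycle length has finite mean and an absolutely continuous component.

The mean of such a bounded process tends to its time average [15], which here is $\langle\delta^3\rangle/(6\langle\delta\rangle)$. The first regeneration takes a geometric number of steps, so the convergence is uniform in the starting state. Thus $\eta\to0$, and Eq. (21) holds with the stationary moments.

We turn to weak independent fluctuations, which connect Eqs. (1) and (21). Let $\delta=\bar\delta+\sigma\chi$, where $\langle\chi\rangle=0$, $\langle\chi^2\rangle=1$ and $|\chi|\le\chi_0$. Assume that $\rho=\sigma/\bar\delta\le1/(2\chi_0)$. Constants may now depend on $\chi_0$. With $\mathcal N$ a standard Gaussian variable, define

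$$\Gamma(a,s)=\langle q(a+s\mathcal N)\rangle=\frac16-\sum_{k\ge1}\frac{\cos2\pi ka}{\pi^2k^2}\,e^{-2\pi^2k^2s^2}. \tag{23}$$

For $t>0$, let $n=\lfloor t/\bar\delta\rfloor$ and $s_t=\rho\sqrt{t/\bar\delta}$, and let $\theta_i$ be the first knot not below $t$. Then

$$g(t)/\bar\delta^2=q\big((t-\theta_i)/\bar\delta\big)+O(\rho).$$

The function $q$ is periodic and has Lipschitz constant $1$. Replacing $\theta_i$ by $\theta_n$ therefore costs $O(\rho|i-n|)$. All angles are at least $\bar\delta/2$, so $|i-n|\le1+2|t-\theta_n|/\bar\delta$, which has mean $O(1+s_t)$.

By the mean central limit theorem [16], the Wasserstein distance between $\chi_1+\dots+\chi_n$ and $\sqrt n\,\mathcal N$ is at most $\langle|\chi|^3\rangle$. Consequently,

$$v(t)/\bar\delta^2=\Gamma(t/\bar\delta,s_t)+O\big(\rho(1+s_t)\big). \tag{24}$$

The error does not keep growing with $t$. Choose $t_1$ with $s_{t_1}=\sqrt{\ln(1/\rho)}$. On $[t_1,t_1+\varepsilon]$, Eqs. (23) and (24) give $v(t)/\bar\delta^2=1/6+O\big(\rho\sqrt{\ln(1/\rho)}\big)$. The renewal equation $v(t)=\langle v(t-\delta)\rangle$, valid for $t>\varepsilon$, expresses all later values as averages of these. So they obey the same estimate, as does $\Gamma$.

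Finally, the density of $a+s\mathcal N$ modulo $1$ is at most $2/\min(1,s)$, which implies $\Gamma(a,s)\ge\min(1,s)/32$. Combining these estimates with Eqs. (6) and (7), we find

$$\tau^{-1}=\frac{2\bar\delta^2}\pi\,\Gamma\!\left(\frac\pi{\bar\delta},\,s\right)\left[1+O\!\left(\sqrt{\bar\delta\ln\frac1\sigma}+\rho\sqrt{\ln\frac1\rho}\right)\right],\qquad s=\frac{\sqrt\pi\,\sigma}{\bar\delta^{3/2}}, \tag{25}$$

whenever the indicated error is small. The estimate is uniform in the fractional part of $\pi/\bar\delta$, so it holds at the resonances themselves.

The oscillations of $\tau^{-1}$ are damped by the factor $\exp(-2\pi^3\sigma^2/\bar\delta^3)$. Independent fluctuations therefore wash them out at $\sigma\sim\bar\delta^{3/2}$, a larger scale than the $\bar\delta^2$ suggested in Ref. [5]. At a resonance, $\Gamma(0,s)\simeq s\sqrt{2/\pi}$ for small $s$, and the divergence in Eq. (1) becomes a peak of height

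$$\tau_{\max}\simeq\frac{\pi}{2\sigma\sqrt{2\bar\delta}} . \tag{26}$$

In the experiment [1], $\delta=8^\circ\pm2^\circ$. If this is read as a uniform distribution, then $s\approx0.68$ and the damping factor is about $10^{-4}$. No resonances should be visible, and Eq. (21) gives $\tau\approx72$ turns, close to the estimate of about $70$ turns in Ref. [6]. These are leading order values, since we have not evaluated the constants in the error bounds. A direct test would be to record $\tau$ and the avalanche angles in the same experiment, as Eq. (21) has no adjustable parameter.

In conclusion, for small random avalanches the mixing rate of a half filled drum is $2v/\pi$ to leading order, with probability one. This formula contains the known result for fixed $\delta$, the third moment law (21), and the crossover (25) between them. The restrictions are of two kinds. (i) The error bound requires $\omega$ to be small, which leaves out exponentially small neighborhoods of exact resonance. There we have shown only that $\tau$ is finite. (ii) As in Ref. [6], the grains are small, the filling is exactly one half, and each avalanche mixes its wedge completely. Random avalanches at other fillings remain to be studied.

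---

[1] G. Metcalfe, T. Shinbrot, J. J. McCarthy, and J. M. Ottino, Nature **374**, 39 (1995).

[2] B. A. Peratt and J. A. Yorke, Europhys. Lett. **35**, 31 (1996).

[3] S. N. Dorogovtsev, Europhys. Lett. **41**, 25 (1998).

[4] T. Elperin and A. Vikhansky, Europhys. Lett. **43**, 17 (1998); J. M. N. T. Gray, J. Fluid Mech. **441**, 1 (2001).

[5] S. N. Dorogovtsev, arXiv:cond-mat/9807386.

[6] S. N. Dorogovtsev and J. F. F. Mendes, Eur. Phys. J. E **5**, 441 (2001); arXiv:cond-mat/0007386.

[7] *Granular avalanches: Deterministic, correlated and decorrelated dynamics*, Europhys. Lett. **68**, 818 (2004).

[8] G. F. Lawler, Commun. Math. Phys. **87**, 81 (1982); J.-D. Deuschel, X. Guo, and A. F. Ramírez, arXiv:1503.01964.

[9] Nguyen Tuan Minh and S. Volkov, arXiv:1506.04942.

[10] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959); S. Karlin, *Total Positivity* (Stanford University Press, 1968).

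[11] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).

[12] I. Csiszár, Ann. Probab. **12**, 768 (1984).

[13] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[14] H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis* (AMS, 1994), Ch. 1.

[15] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, 2003), Chs. V–VII.

[16] L. Goldstein, Ann. Probab. **38**, 1672 (2010).
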